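# Infinite cascades of reentrant topological Anderson transitions in a quasiperiodic long-range Su-Schrieffer-Heeger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Su-Schrieffer-Heeger chain with third-neighbor hopping and one quasiperiodically modulated amplitude, for which Meng and Zeng numerically found several reentrant topological transitions. We prove that a single chain with fixed hopping amplitudes can undergo infinitely many transitions between gapped phases as the disorder strength varies. This occurs at arbitrarily weak disorder, in each of the four hopping channels, and for every irrational frequency. A trivial chain can pass through infinitely many topological Anderson insulating windows with winding number $W=1$ and infinitely many with $W=2$. The cascades grow out of transitions at which $W$ jumps by two. At weak disorder such a jump splits into unit steps outside a Cantor set of positive measure. It survives at almost every point of that set and becomes an infinite cascade on a dense $G_\delta$ subset. For disorder in a nearest-neighbor amplitude we find the sharp range of disorder strengths at which cascades occur. For disorder in a third-neighbor amplitude we prove that the strongly disordered chain is gapless.

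## I. Introduction

The Su-Schrieffer-Heeger (SSH) chain [1] is the basic example of a chiral topological insulator. Its phases are labeled by a winding number $W$, which counts zero-energy edge states. Disorder can change $W$ and can turn a trivial system into a topological Anderson insulator (TAI) [2–4]. Longer-range hopping makes larger winding numbers available [5].

A phase that disorder has destroyed may also reappear. Such reentrance has been found in several modulated SSH chains [6–8]. In Kitaev and spin-orbit-coupled chains with Harper or Fibonacci potentials, a fractal phase diagram is inherited from the spectrum of an underlying self-adjoint operator and is resolved at small pairing or spin-orbit coupling [9–11]. Meng and Zeng [12] recently studied an SSH chain with third-neighbor hopping and a cosine modulation. Their numerical phase diagrams show TAIs with $W=1$ and $W=2$, a direct jump $0\to2$, staircases, and reentrant sequences of up to four disorder-driven transitions. They also report a small but finite gap at strong disorder. These results leave open how many transitions one chain can have.

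In this work we show that the number can be infinite. Theorem 1 describes what weak disorder does to a jump of $W$ by two. It produces infinite cascades and shows that they occupy an uncountable set of measure zero. Theorem 2 gives the sharp range of disorder strengths for such cascades in the nearest-neighbor channels. Theorem 3 shows that the gap does close at strong disorder in the other two channels. To our knowledge, no infinite sequence of transitions has previously been established for this model.

The zero-mode equation here has order three and is not self-adjoint, so the known theorems on Cantor spectra do not apply directly. We adapt the strategy used by Avila and Jitomirskaya for the Ten Martini problem [13]. It combines Kotani theory [14], here in the monotonic setting of Avila and Krikorian [15], with Puig's Wronskian argument [16]. Ge, Jitomirskaya and You [17] developed versions of both for two-dimensional centers of self-adjoint operators, including a Puig argument valid at all frequencies. We prove the versions needed below.

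Section II introduces the model and the results we quote. Section III describes the relevant clean transitions. Section IV states and proves the three theorems, and Sec. V is a summary.

## II. Model and topological characterization

The Hamiltonian of Ref. [12], taken on the infinite chain, is

$$
H=\sum_j\big(t_{1,j}c^\dagger_{j,A}c_{j,B}+t_{2,j}c^\dagger_{j,B}c_{j+1,A}+t_{3,j}c^\dagger_{j,A}c_{j+1,B}+t_{4,j}c^\dagger_{j,B}c_{j+2,A}+\mathrm{h.c.}\big). \tag{1}
$$

In one channel $r$ we have $t_{r,j}=t_r+\lambda\cos(2\pi\alpha j+\phi)$, and the other amplitudes are constant. All parameters are real, $\alpha$ is any irrational number, and $\phi$ is arbitrary.

Write $(\tau_{-1},\tau_0,\tau_1,\tau_2)=(t_3,t_1,t_2,t_4)$, and put $m=0,1,-1,2$ for $r=1,2,3,4$. In the sublattice basis $H$ has off-diagonal blocks $D$ and $D^\dagger$, where

$$
(Da)_j=\sum_{n=-1}^{2}\tau_n'(x+j\alpha)\,a_{j+n},\qquad \tau_n'(x)=\tau_n+\delta_{nm}\lambda\cos2\pi(x+m\alpha). \tag{2}
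$$

The phase $x$ differs from $\phi/2\pi$ by a constant. Solutions of $Da=0$ are propagated on the vectors $(a_{j+1},a_j,a_{j-1})$ by

$$
T(x)=\begin{pmatrix}-\tau_1'/\tau_2'&-\tau_0'/\tau_2'&-\tau_{-1}'/\tau_2'\\1&0&0\\0&1&0\end{pmatrix}. \tag{3}
$$

The chain is gapped at zero energy exactly when $D$ is invertible. This holds if $T$ has an exponential dichotomy, that is, an invariant splitting into uniformly contracted and uniformly expanded bundles.

For a gapped chain, let $n_-$ be the number of independent solutions that are square summable at $+\infty$. The map $(a_j)_{j\ge0}\mapsto((Da)_j)_{j\ge1}$ is onto and has an $n_-$-dimensional kernel. Imposing $a_0=0$ lowers its index by one. By bulk-boundary correspondence [18], the resulting index is the real-space winding number:

$$
W=n_--1. \tag{4}
$$

We use three elementary transformations.

- **Reflection.** The map $j\to-j$ exchanges $t_1\leftrightarrow t_2$ and $t_3\leftrightarrow t_4$, and sends $W$ to $1-W$.
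- **Rescaling.** Replacing $\tau_n$ by $e^{(n-m)g}\tau_n$ at fixed $\lambda$ multiplies solutions by $e^{-gj}$. All Lyapunov exponents decrease by $g$.
- **Aubry duality.** Put $h(z)=\sum_n\tau_nz^n$, $v(z)=z^{-m}h(z)$ and $q=e^{2\pi i\alpha}$. The ansatz $a_j=z^jf(x+j\alpha)$, with $f=\sum_lu_le^{2\pi ilx}$, turns $Da=0$ into the second-order equation

$$
\tfrac{\lambda}{2}(u_{l+1}+u_{l-1})+v(q^lz)\,u_l=0. \tag{5}
$$

For an analytic $SL(2,\mathbb C)$ cocycle $A(x)$ over $x\mapsto x+\alpha$, let $L\ge0$ be its Lyapunov exponent. We call $A$ *flat* if the exponent of $A(\cdot+i\varepsilon)$ is constant for small $|\varepsilon|$. Conjugation means $A\mapsto B(\cdot+\alpha)^{-1}AB$. We write $R_\theta=e^{\theta J}$ for the counterclockwise rotation by $\theta$. The following results are known.

**(F1)** $L$ is continuous in $A$. As a function of $\varepsilon$ it is convex and piecewise affine, with slopes in $2\pi\mathbb Z$. Consequently flatness is an open condition. A flat cocycle with $L>0$ is uniformly hyperbolic [19,20]. In a holomorphic family, $L$ is subharmonic. On the uniformly hyperbolic set it is harmonic, and the invariant directions are holomorphic.

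**(F2)** A real cocycle homotopic to a constant has a rotation number $\rho$, measured here in radians. It is continuous in $A$ and monotone in the lifted action on directions. For a uniformly hyperbolic cocycle it lies in $\pi(\alpha\mathbb Z+\mathbb Z)$ [21].

**(F3)** Let $\Theta$ be the full-measure set of $\rho$ such that $\operatorname{dist}(\rho/\pi-n\alpha,\mathbb Z)\ge c(1+|n|)^{-2}$ for some $c>0$ and all $n\in\mathbb Z$. A real cocycle with $\rho\in\Theta$ that is close enough to a constant on a given strip is analytically conjugate to rotations $R_{\psi(x)}$, where $\psi$ has mean $\rho$. The required closeness does not depend on $c$ [22].

**(F4)** A real flat cocycle with $L=0$ can be conjugated arbitrarily close to a constant on a fixed strip [23]. The conclusion of (F3) therefore holds for it when $\rho\in\Theta$. We use (F4) only for Theorem 2.

**Lemma 1.** *Let $C$ be a $2\times2$ block and $d$ a scalar, both bounded and holomorphic on a strip. Suppose $\sup|d|\,\sup\|C^{-1}\|<1$ or $\sup|d^{-1}|\,\sup\|C\|<1$. A sufficiently small perturbation of $C\oplus d$, of size $\delta$, is block diagonalized by a conjugation $I+O(\delta)$. This conjugation is holomorphic in parameters and real for real data.*

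*Proof.* Write the perturbed cocycle as $\begin{pmatrix}C&E\\F&d\end{pmatrix}$. The line spanned by $(X,1)$ and the plane $\{(\xi,X'\xi)\}$ are invariant when

$$
CX+E=X(\cdot+\alpha)(FX+d),\qquad F+dX'=X'(\cdot+\alpha)(C+EX').
$$

At $E=F=0$, both linearizations are invertible by a Neumann series. The holomorphic implicit function theorem gives $X$ and $X'$. ∎

In our applications $T$ becomes $e^{s(x)}A(x)\oplus d(x)$ with $\det A=1$. Put $\sigma=\int_0^1 s\,dx$ and $\gamma_d=\int_0^1\ln|d|\,dx$. The chain rescaled by $g$ has exponents $\sigma-g\pm L$ and $\gamma_d-g$.

If $A$ is flat and none of these exponents vanishes, there is an exponential dichotomy. For $L>0$ this follows from (F1). For $L=0$ it follows from unique ergodicity, which makes the growth of $A$ uniformly subexponential. The chain is then gapped for every $\phi$, and Eq. (4) gives

$$
W=\begin{cases}W_0,&|\sigma-g|<L,\\ W_0-\operatorname{sgn}(\sigma-g),&|\sigma-g|>L.\end{cases} \tag{6}
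$$

Here $W_0=1$ if $\gamma_d<g$, and $W_0=0$ if $\gamma_d>g$. We call points with $|\sigma-g|=L$ *critical*.

## III. Double steps in the clean limit

At $\lambda=0$, $n_-$ counts the roots of $zh(z)$ in the unit disk. The winding number jumps by two when a complex-conjugate pair crosses the unit circle. We call this a *double step* and parametrize it by

$$
zh(z)=t_4(z^2-2z\cos k+1)(z-w),\qquad 0<k<\pi,\quad w\in\mathbb R\setminus\{0,\pm1\},\quad t_4\ne0. \tag{7}
$$

These points lie on the phase boundary $t_4^2-t_3^2-t_1t_4+t_2t_3=0$ found in Ref. [12]. They separate $W=0$ from $W=2$ when $|w|<1$, and $W=-1$ from $W=1$ when $|w|>1$.

The response of a root $z$ to weak disorder is governed by

$$
\kappa(z)=\frac{1}{4zv'(z)}\left[\frac1{v(qz)}+\frac1{v(z/q)}\right]. \tag{8}
$$

Write $\kappa=\kappa(e^{ik})$. We call a point (7) *generic* if

$$
e^{2ik}\notin\{q^{\pm1},q^{\pm2}\},\qquad \operatorname{Re}\kappa\ne0,\qquad \operatorname{Im}\kappa\ne0 .
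$$

**Lemma 2.** *Fix $\alpha$ and the channel. Genericity excludes at most four values of $k$, and finitely many $w$ for each remaining $k$. There is a nonempty open set of generic points with $|w|<1$ and $\operatorname{Re}\kappa<0$.*

*Proof.* Let $z=e^{ik}$ satisfy the first condition. Up to constant factors, the real and imaginary parts of $\kappa$ are $\kappa(z)\pm\kappa(\bar z)$, which are rational in $w$. The term $1/v(qz)$ has a pole at $w=qz$. All other poles lie among $z,z/q,\bar z,q\bar z,\bar z/q$, and none of these equals $qz$. Thus neither rational function vanishes identically.

For the last claim, set $w=1$ and choose $k_1\in(0,\pi)$ with $e^{ik_1}\in\{q,q^{-1}\}$. Then

$$
zv'(z)=-4t_4\sin k\,\sin(k/2)\,z^{1/2-m}.
$$

As $k\to k_1$, one denominator in the bracket of Eq. (8) behaves as $iv'(1)(k-k_1)$, with $v'(1)$ real and nonzero. The other stays nonzero. Hence $\operatorname{Re}\kappa$ has a simple pole, whose residue is a nonzero multiple of $\sin[(m-\frac12)k_1]\ne0$. It takes both signs, and this persists for $w$ slightly below $1$. ∎

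## IV. Topological Anderson insulators and infinite reentrant cascades

We say that a chain has an *infinite cascade at $\mu$* if it is gapped along two sequences $\lambda_n\uparrow\mu$ and $\lambda_n'\downarrow\mu$ on which $W$ alternates as follows. On the first sequence it alternates between $W_0$ and one of $W_0\pm1$. On the second it alternates between $W_0$ and the other. The amplitudes $t_1,\dots,t_4$ are held fixed.

### A. System with weak disorder

**Theorem 1.** *Fix an irrational $\alpha$, a channel $r$, and a generic point (7). Let $W_0=1$ if $|w|<1$, and $W_0=0$ otherwise. There exist an arbitrarily small $\lambda_0>0$, a strictly monotone analytic function*

$$
\sigma(\lambda)=\operatorname{Re}\kappa\,\lambda^2+O(\lambda^3)\quad\text{on }[0,\lambda_0],
$$

*and a Cantor set $K\subset[0,\lambda_0]$ of positive measure that contains both endpoints, with the following properties.*

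*For $0<\mu<\lambda_0$, fix the hoppings by rescaling the point (7) with $g=\sigma(\mu)$. As $\lambda$ increases from $0$ to $\lambda_0$, the chain goes from $W=W_0+\operatorname{sgn}\operatorname{Re}\kappa$ to $W=W_0-\operatorname{sgn}\operatorname{Re}\kappa$. Moreover:*

*(a) For $\mu$ in a dense $G_\delta$ subset of $K$, the chain has an infinite cascade at $\mu$.*

*(b) For almost every $\mu\in K$, it has finitely many critical points. Exactly one of them, $\lambda=\mu$, changes $W$ by two.*

*(c) For $\mu\notin K$, it has finitely many critical points, and each changes $W$ by at most one.*

By Lemma 2, every channel thus contains trivial clean chains that pass through the sequence

$$
0\to1\to0\to1\to\cdots\quad\big|\quad\cdots\to1\to2\to1\to2, \tag{9}
$$

where the bar marks $\lambda=\mu$. A spectral gap is stable under small perturbations, so any finite part of a cascade survives small changes of all four hoppings. For every $n$, an open set of chains therefore has at least $n$ transitions. These open sets accumulate at every point (7).

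For orientation, consider $(t_1,t_2,t_3,t_4)=(1,1.1,0.2,0.7)$ with $r=1$ and the golden-mean frequency, as in Ref. [12]. This is a rescaled point (7) with $g\approx-0.040$, and Eq. (8) gives $\kappa\approx-0.24-0.20i$. To leading order $\mu\approx0.41$, close to the reported $0\to2$ transition at $0.38$. We do not claim that this value lies below $\lambda_0$.

The proof rests on the next proposition. A family $A_p$ is *monotonic* [15] if, for $Y=\partial_pA\,A^{-1}$, the quadratic form $\det(\xi,Y\xi)$ on $\mathbb R^2$ is definite for all real $p$ and $x$.

**Proposition 1.** *Let $p$ be $\lambda$ or a hopping amplitude, ranging over an open interval $I$ on which $\lambda\neq0$. Suppose $T$ is conjugate to $e^{s_p}A_p\oplus d_p$, holomorphically in $(p,x)$ and with real data for real arguments. Suppose $A_p$ is flat, monotonic and homotopic to a constant, and $\sigma'(p)\ne0$. Let $Z=\{p\in I:L(p)=0\}$. Then:*

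*(i) $Z$ is nowhere dense and has no isolated points.*

*(ii) In a gap of $Z$, near an edge $e\in Z$, one has $L(p)\ge c_e|p-e|^{1/2}$ with $c_e>0$.*

*(iii) For $\mu$ in a dense $G_\delta$ subset of $Z$, the function $L(p)-|\sigma(p)-\sigma(\mu)|$ takes both signs arbitrarily close to $\mu$ on each side.*

*(iv) For almost every $\mu\in Z$, $L(p)=o(|p-\mu|)$ as $p\to\mu$.*

*Proof of Theorem 1.* For each root $z_0\in\{e^{ik},w\}$, put $v_l=v(q^lz_0)$. Genericity gives $v_{\pm1},v_{\pm2}\neq0$. Set

$$
z=z_0e^{\kappa(z_0)\lambda^2},\qquad u_0=1,\qquad u_{\pm1}=-\frac{\lambda}{2v_{\pm1}},\qquad u_{\pm2}=\frac{\lambda^2}{4v_{\pm1}v_{\pm2}},
$$

with all other $u_l=0$. Substitution shows that Eq. (5) holds up to $O(\lambda^3)$. Hence $F(x)=(zf(x+\alpha),f(x),z^{-1}f(x-\alpha))$ satisfies $TF=zF(\cdot+\alpha)+O(\lambda^3)$.

Take as a frame the vectors $\operatorname{Re}F$ and $-\operatorname{Im}F$ for $z_0=e^{ik}$, together with the real vector $F$ for $z_0=w$. Continue them holomorphically in $(\lambda,x)$. Since $|w|\ne1$, Lemma 1 removes the remaining off-diagonal blocks. We obtain

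$$
s_\lambda(x)=\operatorname{Re}\kappa\,\lambda^2+O(\lambda^3),\qquad A_\lambda(x)=R_{k+\operatorname{Im}\kappa\,\lambda^2}+O(\lambda^3),\qquad d_\lambda(x)=w+O(\lambda^2), \tag{10}
$$

uniformly for small complex $\lambda$ and $|\operatorname{Im}x|\le1$. Cauchy's estimate gives

$$
\partial_\lambda A\,A^{-1}=2\operatorname{Im}\kappa\,\lambda J+O(\lambda^2),\qquad \sigma'=2\operatorname{Re}\kappa\,\lambda+O(\lambda^2).
$$

The cocycle is close to a constant and is therefore flat. Proposition 1 applies for small $\lambda>0$.

By Eq. (10), $\rho=k+\operatorname{Im}\kappa\,\lambda^2+O(\lambda^3)$, so the image of each interval $(0,\epsilon)$ under $\rho$ contains an interval. If $\rho(\lambda_*)\in\Theta$, then (F3) gives $\lambda_*\in Z$. Comparison with the conjugated rotations gives $|\rho(\lambda)-\rho(\lambda_*)|\le C_{\lambda_*}|\lambda-\lambda_*|$. A function that is pointwise Lipschitz on a null set maps it to a null set. Thus $Z\cap(0,\epsilon)$ has positive measure for every $\epsilon$.

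Choose a small $\lambda_0\in Z$ that is not a gap edge, and put $K=\{0\}\cup(Z\cap(0,\lambda_0])$. This is a Cantor set by (i). Equation (6) gives the initial and final winding numbers. Together with (iii) it proves (a).

The critical points form a closed set. Suppose they accumulate at some $\lambda\neq\mu$. There $L=|\sigma-\sigma(\mu)|>0$, so this point lies in a gap of $K$, where $L$ is analytic. Then $L^2=(\sigma-\sigma(\mu))^2$ throughout the gap. This forces $\sigma=\sigma(\mu)$ at both edges, contradicting strict monotonicity.

Only $\mu$ can therefore be an accumulation point. Also, two exponents can vanish together only at $\lambda=\mu$. If $\mu\notin K$, then $\mu$ is not critical, which proves (c). For almost every $\mu\in K$, (iv) and $\sigma'(\mu)\neq0$ give $L<|\sigma-\sigma(\mu)|$ on a punctured neighborhood of $\mu$. This proves (b). ∎

Cascades can also be driven by any hopping amplitude $p=\tau_n$ at fixed small $\lambda\ne0$. At $\lambda=0$ the root $z=e^{ik}$ obeys

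$$
\partial_p\ln z=-\frac{z^n}{2it_4\sin k\,(z-w)}.
$$

Its real and imaginary parts are nonzero except for at most two values of $w$. For the other values, the hypotheses of Proposition 1 hold at small $\lambda\neq0$ by Lemma 1. The rotation number is nonconstant, so $Z\ne\emptyset$ by (F1) and (F2), and (iii) applies.

### B. Cantor structure of the phase boundary

We now prove Proposition 1. Replacing $p$ by $-p$ if necessary, we take the form $\det(\xi,Y\xi)$ to be positive.

*Step 1: complex parameters.* For real $p$ and small $\eta>0$, write

$$
A_{p+i\eta}=e^{\Xi}A_p,\qquad \Xi=\Xi_0+i\eta Y_\eta,
$$

with $\Xi_0$ and $Y_\eta$ real and traceless. Then $Y_\eta=Y+O(\eta)$ and $\partial_\eta\Xi=iY_\eta+O(\eta)$. The form $Q(\xi)=\operatorname{Im}(\bar\xi_1\xi_2)$ is invariant under $SL(2,\mathbb R)$. Along $\xi(t)=e^{t\Xi}A_p\xi$, $0\le t\le1$, it satisfies

$$
\frac{dQ}{dt}=\eta\det(\bar\xi(t),Y_\eta\xi(t))\ge c\eta|\xi(t)|^2. \tag{11}
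$$

Vectors with $Q>0$ therefore grow exponentially, so $L(p+i\eta)>0$. Complex conjugation gives the same for $\eta<0$.

By (F1), $L$ is positive and harmonic in a complex neighborhood of $I$ with $Z$ removed. An isolated zero would be a removable singularity and an interior minimum of a harmonic function. Thus $Z$ has no isolated points.

*Step 2: an interval in $Z$ forces conjugacy to rotations.* Suppose $L=0$ on the real diameter of a small disk $\Delta$. Let $\xi^u$ and $\xi^s$ span the unstable and stable directions at $p+i\eta$. These vectors tend to zero under backward and forward iteration, respectively. Hence Eq. (11) gives $Q(\xi^u)>0>Q(\xi^s)$.

A bounded real unimodular change of basis brings $Y_\eta$ to $yJ$, with $y$ bounded below by a positive constant. In this basis put $e_\pm=(1,\pm i)$ and write

$$
\xi^u(t)\propto e_++\zeta e_-,\qquad \xi^s(t)\propto e_-+\chi e_+,\qquad |\zeta|,|\chi|<1.
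$$

Let $\langle\cdot\rangle$ denote the average over $x$ and $t$. Integrating $d\ln|Q|/dt$ along each direction gives

$$
\frac L\eta=\Big\langle y\,\frac{1+|\zeta|^2}{1-|\zeta|^2}\Big\rangle=\Big\langle y\,\frac{1+|\chi|^2}{1-|\chi|^2}\Big\rangle. \tag{12}
$$

The first variation of the exponent of a uniformly hyperbolic cocycle is

$$
\partial_\eta L=\operatorname{Re}\Big\langle\frac{\det(\partial_\eta\Xi\,\xi^u,\xi^s)}{\det(\xi^u,\xi^s)}\Big\rangle=\operatorname{Re}\Big\langle y\,\frac{1+\zeta\chi}{1-\zeta\chi}\Big\rangle+O(L). \tag{13}
$$

The error is at most $C\eta\langle|1-\zeta\chi|^{-1}\rangle$, which is $O(L)$ by Eq. (12). Average the two expressions in Eq. (12), subtract Eq. (13), and expand the geometric series. This gives

$$
\frac L\eta-\partial_\eta L=\Big\langle y\sum_{n\ge1}|\zeta^n-\bar\chi^n|^2\Big\rangle+O(L). \tag{14}
$$

By Schwarz reflection, $L$ has an odd harmonic extension across the diameter. The left side of Eq. (14) therefore tends to zero, locally uniformly in $p$, and $\zeta-\bar\chi\to0$ in mean square. The changes of basis and $A_p$ are real and bounded, and $e^{t\Xi}\to I$. The same convergence thus holds for the coordinates of $\xi^u,\xi^s$ in the original basis. We now denote those by $\zeta(p,x)$ and $\chi(p,x)$.

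For almost every $x$, the bounded holomorphic functions $\zeta(p,x)$ in the upper half-disk and $\overline{\chi(\bar p,x)}$ in the lower half-disk have equal boundary values almost everywhere. They join into one holomorphic function on $\Delta$, bounded by $1$.

Choose a unit-disk coordinate $\omega$ on $\Delta$ that vanishes at a point of the upper half-disk, and expand $\zeta=\sum_n\zeta_n(x)\omega^n$. Then $|\zeta_n|\le1$ on the real axis. Uniform hyperbolicity near $\omega=0$ gives $|\zeta_n|\le CM^n$ on some strip $|\operatorname{Im}x|\le\delta$. The three-lines theorem yields

$$
|\zeta_n(x)|\le CM^{n|\operatorname{Im}x|/\delta}.
$$

So $\zeta(p,\cdot)$ is analytic for every $p\in\Delta$, and $|\zeta|<1$ for real $x$ by the maximum principle.

The line spanned by $e_++\zeta e_-$ remains invariant for real $p$. Normalize this vector to $\xi$ with $Q(\xi)=1$. Then $B=(\operatorname{Re}\xi,\operatorname{Im}\xi)$ analytically conjugates $A_p$ to rotations $R_\psi$.

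Monotonicity and comparison with these rotations show that $\rho$ is strictly increasing on the diameter. Choose $p$ with $\rho(p)\in2\pi(\alpha\mathbb Z+\mathbb Z)$. Lift $Be_\mp$ to $\mathbb C^3$, and multiply by factors $e^{\pm2\pi inx}$ to remove the mean of $\psi$. We obtain pointwise independent analytic vectors $V_\pm$ and analytic functions $\varphi_\pm$ of mean zero such that

$$
T(x)V_\pm(x)=e^{\sigma+\varphi_\pm(x)}V_\pm(x+\alpha). \tag{15}
$$

*Step 3: Eq. (15) is impossible.* Let all these functions be holomorphic on $|\operatorname{Im}x|\le2\delta$, and let $N$ run through the continued-fraction denominators of $\alpha$. Call a quantity *tame* if it is at most $e^{o(N)}$, and *negligible* if it is at most $e^{-cN}$ for some $c>0$. Define

$$
b_\pm(x)=\sum_{0<|l|<N}\frac{\hat\varphi_\pm(l)}{q^l-1}\,e^{2\pi ilx},\qquad F_\pm=e^{b_\pm}V_\pm.
$$

For $0<|l|<N$ we have $|q^l-1|\ge1/N$. Dominated convergence of the series divided by $N$ shows that $b_\pm=o(N)$ on $|\operatorname{Im}x|\le\delta$. On that strip $F_\pm$ is tame and $TF_\pm-e^\sigma F_\pm(\cdot+\alpha)$ is negligible. On the real axis $|F_+\wedge F_-|^{-1}$ is tame.

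Let $f_\pm$ be the middle component of $F_\pm$. By Eq. (3), up to negligible errors,

$$
F_\pm(x)=\big(e^\sigma f_\pm(x+\alpha),\,f_\pm(x),\,e^{-\sigma}f_\pm(x-\alpha)\big).
$$

The Fourier coefficients $u^\pm_l$ of $f_\pm$ both solve Eq. (5) with the same $z=e^\sigma$, up to errors of negligible $\ell^1$ norm. They also satisfy

$$
|u_l^\pm|\le e^{o(N)-2\pi\delta|l|}. \tag{16}
$$

Their Wronskian $u_l^+u_{l+1}^--u_{l+1}^+u_l^-$ vanishes at infinity. Since $\lambda\ne0$, Eq. (5) shows that its total variation is negligible. It is therefore negligible uniformly in $l$.

Let $l_0$ maximize $|u_l^+|$. Since $1/\sup|f_+|$ is tame, Eq. (16) shows that $1/|u_{l_0}^+|$ is tame and that $l_0=o(N)$. Put $\beta=u^-_{l_0}/u^+_{l_0}$, which is tame. The sequence $u^--\beta u^+$ vanishes at $l_0$, and the Wronskian bound makes it negligible at $l_0+1$.

Equation (5) has bounded coefficients. Hence this sequence is negligible on $|l|\le\epsilon N$ for a sufficiently small fixed $\epsilon$. Its remaining tail is negligible by Eq. (16). Thus $F_--\beta F_+$ is negligible on the real axis, and so is $F_+\wedge F_-$. This contradiction proves (i).

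*Step 4: gap edges.* Suppose a gap lies to the right of $e$. By Step 1, $L(e+y^2)$ is positive and harmonic on a small half-disk $\operatorname{Re}y>0$. Harnack's inequality in a disk tangent to the boundary at $0$ gives $L(e+y^2)\ge c_ey$ for small $y>0$. The other side is identical. This proves (ii).

*Step 5: cascades.* Let $U_n^\pm$ be the set of $\mu\in Z$ for which some $p$ satisfies

$$
0<\pm(p-\mu)<1/n,\qquad L(p)>|\sigma(p)-\sigma(\mu)|.
$$

These sets are open in $Z$. Since $\sigma$ is locally Lipschitz, (ii) shows that $U_n^\pm$ contains every edge with a gap on the corresponding side. By (i), such edges are dense in $Z$.

Intersect all the $U_n^\pm$ and remove the countably many edges. Baire's theorem gives a dense $G_\delta$ subset of $Z$. Each of its points $\mu$ is also approached from both sides by points $p\in Z$, where $0=L(p)<|\sigma(p)-\sigma(\mu)|$. This proves (iii).

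*Step 6: typical points.* By Step 1 and the Riesz decomposition, locally

$$
L(p)=\int\ln|p-y|\,d\nu(y)+\text{a harmonic function},
$$

with $\nu$ a finite positive measure on $\mathbb R$. Hence $L(p)\le L(p+i\eta)+C\eta$ for real $p$.

The Cauchy transform of $\nu$ has finite nontangential limits almost everywhere. So at almost every $\mu\in Z$, the gradient of $L$ has a nontangential limit $(\ell_1,\ell_2)$ from above. For fixed $\epsilon>0$ and real $t\to0$,

$$
0\le L(\mu+t)\le L(\mu+t+i\epsilon|t|)+C\epsilon|t|\le\ell_1t+(|\ell_2|+C)\epsilon|t|+o(|t|).
$$

Both signs of $t$ are allowed and $\epsilon$ is arbitrary. Thus $\ell_1=0$ and $L(\mu+t)=o(|t|)$, which proves (iv). ∎

### C. System with finite disorder in $t_1$ or $t_2$

**Theorem 2.** *Fix an irrational $\alpha$ and $r\in\{1,2\}$. Consider all chains with four nonzero hoppings that have an infinite cascade through $W=0,1,2$ at some $\mu>0$. The closure of the set of ratios $\mu/|t_4|$ is exactly $[0,2]$. The same holds for cascades through $W=-1,0,1$ and the ratio $\mu/|t_3|$.*

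At finite disorder, monotonicity comes from the following averaging argument in place of Eq. (10).

**Lemma 3.** *Let $A_p$ be a real-analytic family of flat cocycles homotopic to a constant, with $\rho$ nonconstant on an interval. Then $L(p_*)=0$ at some interior point $p_*$ near which the family is analytically conjugate to a monotonic one.*

*Proof.* Let $\Theta'$ consist of those $\rho\in\Theta$ for which $e^{2iN\rho}$ does not tend to $1$ along the denominators $N$. It has full measure by the Riemann-Lebesgue lemma. If $\rho(p_*)\in\Theta'$, then (F1) and (F2) give $L(p_*)=0$. By (F4) we may assume $A_{p_*}=R_\psi$.

Decompose $Y$ at $p_*$ into $y_0J$ and a symmetric traceless part, identified with a complex function $y_1$. Conjugation by $\exp[(p-p_*)X(x)]$, where $X$ has components $X_0,X_1$, changes them to

$$
y_0+X_0-X_0(\cdot+\alpha),\qquad y_1+e^{2i\psi}X_1-X_1(\cdot+\alpha).
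$$

A trigonometric polynomial $X_0$ brings the first expression uniformly close to its mean $\bar y_0$.

The second can be made uniformly small. Otherwise a nonzero complex measure annihilates all functions $e^{2i\psi}X_1-X_1(\cdot+\alpha)$. Its total variation is rotation invariant, so it has a density $\vartheta$ of constant modulus, and $\vartheta(x-\alpha)=e^{2i\psi(x)}\vartheta(x)$. It follows that $\exp[2i\sum_{j=1}^N\psi(x+j\alpha)]\to1$ in measure. For smooth $\psi$, this sum differs from $N\rho$ by a term that tends uniformly to zero. This contradicts $\rho\in\Theta'$.

Thus $Y$ can be brought arbitrarily close to $\bar y_0J$. If $\bar y_0\ne0$, the conjugated family is monotonic near $p_*$. If $\bar y_0=0$, comparison with rotations gives $\rho'(p_*)=0$. The points where the derivative vanishes have a null image, whereas the range of $\rho$ meets $\Theta'$ in positive measure. The first case therefore occurs. ∎

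*Proof of Theorem 2.* By reflection it suffices to treat $W=0,1,2$.

*Upper bound.* Let $\gamma_1\ge\gamma_2\ge\gamma_3$ be the exponents of $T$. For $r=2$, the matrix $e^{2\pi ix}T$ is a polynomial in $e^{2\pi ix}$. Its constant term has a single nonzero entry, which is diagonal and has modulus $\lambda/(2|t_4|)$. For $r=1$ the same is true with $T$ replaced by its exterior square.

Herman's subharmonicity bound [21] then shows that $\gamma_1$, respectively $\gamma_1+\gamma_2$, is at least $\ln[\lambda/(2|t_4|)]$. By Eq. (4), $W=2$ requires $\gamma_1\le0$. Hence $\mu\le2|t_4|$.

*Density.* Fix $\mu_0\in(0,2)$ and a short interval $[\lambda_1,\lambda_2]\subset(0,2)$ around it. Start with $t_4=1$ and $t_3=0$. For $r=2$ take $t_1=1$. For $r=1$ take $t_1=1+\mu_0^2/4$, and shorten the interval so that $\lambda_2<t_1$. The range and kernel of $T$ split it as $C\oplus0$, where

$$
C=\begin{pmatrix}-\tau_1'&-\tau_0'\\1&0\end{pmatrix},\qquad \det C=\tau_0'>0 .
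$$

For $r=2$ we have $\sigma=0$. For $r=1$,

$$
\sigma(\lambda)=\tfrac12\ln\frac{t_1+\sqrt{t_1^2-\lambda^2}}{2},
$$

which is strictly decreasing and vanishes at $\mu_0$.

The cocycle $A=C/\sqrt{\det C}$ is homotopic to a constant, and it is flat. For $r=2$, flatness follows from the almost Mathieu formula $L(\varepsilon)=\max\{L(0),\ln(\lambda/2)+2\pi|\varepsilon|\}$ [19]. For $r=1$, conjugation by $\operatorname{diag}(e^{\pi|\varepsilon|},1)$ bounds the top exponent of $C(\cdot+i\varepsilon)$ by $\pi|\varepsilon|+O(1)$. By convexity its slopes have modulus at most $\pi$. Near $\varepsilon=0$ they coincide with those of $A$, and so vanish by (F1).

A positive gauge transformation turns $Da=0$ into the eigenvalue equation of a self-adjoint Jacobi matrix at energy $-t_2$. By oscillation theory, $1-\rho/\pi$ is its integrated density of states. This density depends on $\lambda$ in both channels.

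- For $r=2$, the matrix has unit hopping and a cosine potential. Its second moment is $2+\lambda^2/2$.
- For $r=1$, it has zero diagonal and hopping $\sqrt{t_{1,j}}$. Its fourth moment is $6t_1^2+\lambda^2(1+2\cos2\pi\alpha)$.

Irrationality gives $1+2\cos2\pi\alpha\ne0$. The two continuous distribution functions at $\lambda_1$ and $\lambda_2$ therefore differ, and we can fix $t_2\ne0$ with $\rho(\lambda_1)\ne\rho(\lambda_2)$.

Now turn on a small $t_3\neq0$. By Lemma 1, (F1) and (F2), the splitting, flatness and this inequality persist. For $r=1$, $\sigma$ remains nonconstant by continuity.

For $r=2$, the ratios $y_j=a_j/a_{j-1}=O(t_3)$ on the rapidly contracted line satisfy

$$
t_3+y_j(1+t_{2,j}y_{j+1}+y_{j+1}y_{j+2})=0 .
$$

The determinant of $T$ gives $2\sigma+\gamma_d=\ln|t_3|$. Thus $2\sigma$ is the average logarithm of the bracket. Inserting $y_j=-t_3(1+t_3t_{2,j})+O(t_3^3)$ yields

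$$
2\sigma=-t_2t_3+t_3^2\Big[1-\tfrac32t_2^2-\tfrac14\lambda^2(1+2\cos2\pi\alpha)\Big]+O(t_3^3). \tag{17}
$$

So $\sigma$ is nonconstant in this case too.

Remove the finitely many zeros of $\sigma'$ from $[\lambda_1,\lambda_2]$. On one of the remaining intervals $\rho$ is nonconstant. Lemma 3, Proposition 1(iii) and Eq. (6) give a point $\mu$ in this interval such that the chain rescaled by $g=\sigma(\mu)$ has an infinite cascade at $\mu$. Since $\gamma_d\to-\infty$ as $t_3\to0$, we have $W_0=1$.

The rescaled $t_4$ equals $e^{(2-m)g}$. It tends to $1$ as the interval shrinks and $t_3\to0$. The ratio $\mu/|t_4|$ can thus be made arbitrarily close to $\mu_0$. ∎

### D. System with strong disorder in $t_3$ or $t_4$

The finite-size results of Ref. [12] suggest that a small gap survives at strong disorder in all channels. For the third-neighbor channels this fails in the infinite chain.

**Theorem 3.** *For $r=3$, zero belongs to the spectrum of $H$ whenever*

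$$
\lambda>\max\{|t_3|,\ 2|t_1|+8|t_2|+32|t_4|\}. \tag{18}
$$

*For $r=4$ the same holds after exchanging $t_1\leftrightarrow t_2$ and $t_3\leftrightarrow t_4$.*

*Proof.* Let $r=3$ and $b_j=\tau'_{-1}(x+j\alpha)$. Then $|b_j|\le2\lambda$ and $\inf_j|b_j|=0$. The spectrum does not depend on $x$. We may therefore choose $x$ so that no $b_j$ vanishes and $|b_1\cdots b_n|^{1/n}\to\lambda/2$, as holds almost everywhere by the ergodic theorem.

Suppose a bounded sequence satisfies $(Da)_j=0$ for all $j\ge1$. Then $c_j=a_j/(b_1\cdots b_j)$ obeys

$$
-c_{j-1}=t_1c_j+t_2b_{j+1}c_{j+1}+t_4b_{j+1}b_{j+2}c_{j+2}.
$$

For $R<\lambda/2$, the number $M=\sup_{j\ge0}R^j|c_j|$ is finite and satisfies

$$
M\le M\left(\frac{|t_1|}R+\frac{2\lambda|t_2|}{R^2}+\frac{4\lambda^2|t_4|}{R^3}\right).
$$

By Eq. (18), the bracket is less than $1$ for $R$ near $\lambda/2$. Hence $a_j=0$ for all $j\ge0$. The same argument applies from any starting site.

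If $D$ were invertible, $a=D^{-1}\delta_j$ would therefore vanish at all sites $i\ge j$, and $a_{j-1}=1/b_j$. This would give $\|D^{-1}\|\ge\sup_j|b_j|^{-1}=\infty$. The case $r=4$ follows by reflection. ∎

## V. Summary

We have proved that the quasiperiodic long-range SSH chain can undergo infinitely many reentrant transitions, through three winding numbers, in a bounded interval of disorder strength. The mechanism is the splitting of the two Lyapunov exponents that cross zero at a double step. They separate on a dense family of intervals. At each edge the separation grows at least as a square root, while their mean changes only linearly. Each such interval can then insert a window of the intermediate phase.

At weak disorder the effect occurs in every channel and at every irrational frequency. Infinite cascades require parameters in an uncountable null set, but arbitrarily long finite cascades occur on open sets. In the nearest-neighbor channels, cascades reach the sharp thresholds $2|t_3|$ and $2|t_4|$. In the third-neighbor channels, sufficiently strong disorder closes the gap.

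Our arguments do not give a numerical value for $\lambda_0$ or the widths of successive windows. They also leave open the strong-disorder gap for modulation of $t_1$ or $t_2$.
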